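# Backbones for SVARs: How Many Observed Variables Are Enough?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An SVAR uses a few of the many series available, and its conclusions may depend on those left out. We show that every economy with $q$ aggregate shocks and uncorrelated idiosyncratic components contains a *backbone* of about $qk/\varepsilon$ observed series. In every VAR that contains the backbone, no $k$ omitted series Granger-cause the system by more than $\varepsilon$. This size is sharp up to logarithmic factors and is independent of the number of series, states, and lags. When idiosyncratic components are correlated, polynomially many small VARs suffice to select a system whose recursive or proxy impulse responses survive the addition of any $k$ variables.

## I. Introduction

A structural vector autoregression (SVAR) treats the innovations of a few series as combinations of economic shocks. Omitted variables can change these innovations and therefore the impulse responses. Yang and Zha (2026, YZ hereafter) propose choosing the variables by algorithm. Their stated objective is a system in whose equations the omitted variables do not appear. They prove that their procedure terminates, has a unique output, and is numerically stable.

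These properties leave three questions open. Does a small system meeting the objective exist, even approximately? How many variables does it need? Can it be found without searching over all subsets? None of the answers is evident. Each admitted variable brings a new equation with its own omitted variables. Series that are useless one at a time can be decisive together. And an economy with few shocks can have an arbitrarily large state vector.

This paper answers the three questions for dynamic factor economies. Call a set of observed series a $(k,\varepsilon)$-*backbone* if no $k$ outside series Granger-cause any system containing it by more than $\varepsilon$, in the measure of Geweke (1982). Our main result is that an exact factor economy with $q$ shocks has a backbone of size
$$
\frac{qk}{\varepsilon}\times\text{a power of the logarithm of }\Big(\frac{qk}{\varepsilon}\times\text{signal-to-noise ratio}\Big),
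$$
and that the order $qk/\varepsilon$ cannot be improved. The loadings may have infinitely many lags and may be noninvertible. The factors may be weak and the series cointegrated. One backbone serves every choice of core variables and every recursive ordering. It also reveals each aggregate shock almost as well as the best $k$ series chosen for that shock.

The construction reverses the usual screening regression. We ask whether the system explains the current value of a candidate, and we admit random batches of the candidates it fails to explain. The reverse regression bounds the Granger causality of a whole group by a sum over its members. This yields an algorithm that evaluates at most $4N$ small VARs on average, where $N$ is the number of series. Its size guarantee carries a factor $\log N$.

With correlated idiosyncratic components, a small backbone need not exist. We show that the same construction then makes one-variable-at-a-time robustness checks reliable. Followed by forward selection, it returns a system whose identified shock is nearly unchanged by any $k$ further variables, and hence is nearly as accurate as the best subset of size $k$. A sample version requires a number of observations polylogarithmic in $N$. We also give a three-shock economy in which the YZ procedure, at every penalty, either misses the shock or admits almost the entire panel.

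The results concern VARs with unrestricted lag length. They do not provide a lag choice or post-selection error bands, and the constants are not calibrated for empirical use.

Section II discusses earlier work. Section III describes the economy and the construction. Section IV gives the upper and lower bounds. Section V treats correlated idiosyncratic components and sampling error. Section VI concludes.

## II. Related Literature

Leamer (1983) asks that an inference be robust to the choice of conditioning variables. Giannone and Reichlin (2006) and Forni and Gambetti (2014) connect the informational sufficiency of a VAR to the absence of Granger causality from a larger panel. Jarociński and Maćkowiak (2017) rank variables by Granger-causal priority. This work supplies tests and selection criteria. We bound the size of the system needed to satisfy such a criterion approximately.

Our economies are the exact factor model of Sargent and Sims (1977) and an approximate version in the spirit of Forni, Hallin, Lippi, and Reichlin (2000). The established remedies for missing information use estimated latent series (Bernanke, Boivin, and Eliasz, 2005; Forni, Gambetti, Lippi, and Sala, 2020). Gersing (2024) studies one-sided recovery of the shocks from an infinite panel. Sood and Hastie (2023) study a static model in which observed variables act as factors. We show that a bounded number of observed series can approximately play this role in a dynamic economy.

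Subset selection is hard to approximate in general, both in regression (Foster, Karloff, and Thaler, 2015) and in Kalman filtering (Ye, Woodford, Roy, and Sundaram, 2020). Guarantees for greedy selection depend on sparse eigenvalues or related conditioning parameters (Das and Kempe, 2011; Chamon, Pappas, and Ribeiro, 2019), which deteriorate as series become collinear. The closest result is that of Kelner, Koehler, Meka, and Rohatgi (2024), who repair the Lasso for covariances that are low rank plus well conditioned after an unknown rescaling. For stacked lags, that rank grows with the lag length and the state dimension. Our bounds depend on the rank of the common spectral density.

Several ideas are borrowed. Conditioning on random coordinates to remove dependence is the pinning method of Montanari (2008) and Raghavendra and Tan (2012); see also Austin (2018). Lemma 1 combines it with Geweke's decomposition and is related to Duncan's (1970) link between causal estimation and information. Sampling among violators follows Clarkson (1995). The lottery in the proof of Theorem 1 adapts the minimax argument for stable committees of Cheng, Jiang, Munagala, and Wang (2019). Jiang, Munagala, and Wang (2019) round such lotteries by partitioning voters. Causal prediction offers no such partition, so we develop a rounding argument with matrix filters. Truncation by outer functions is a standard device in Hardy space theory.

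## III. Model Construction

Let $y_t$ be a zero-mean, covariance-stationary vector indexed by $\mathcal N=\{1,\dots,N\}$. The symbol $\int$ denotes the average over frequencies $\omega\in[-\pi,\pi]$. The spectral density $f$ satisfies $\int f=\mathbb E\,y_ty_t'$ and $\int\log\det f>-\infty$.

The *system* $S\subseteq\mathcal N$ is the linear projection of $y_{S,t}$ on its entire past. Its innovation covariance $\Sigma_S$ satisfies
$$
h(S):=\log\det\Sigma_S=\int\log\det f_S ,
$$
where $f_S$ is the principal submatrix. Granger causality from $B$ to $S$ is
$$
F(B\to S)=\log\det\Sigma_S-\log\det(\Sigma_{S\cup B})_{SS}\ \ge 0 .
$$
Order $S$ in any way, place the other members of $B$ last, and let $u^S_{jt}$ and $u^{S\cup B}_{jt}$ be the unit-variance recursive shocks. Their squared correlation is the ratio of the two residual variances. Hence
$$
\prod_{j\in S}\operatorname{corr}^2\big(u^S_{jt},u^{S\cup B}_{jt}\big)=e^{-F(B\to S)} .\tag{1}
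$$

**Definition.** Let $k\ge1$ and $0<\varepsilon\le1$. A set $K$ is a $(k,\varepsilon)$-*backbone* if $F(B\to S)\le\varepsilon$ for every $S\supseteq K$ and every $B$ with $|B|\le k$.

**Assumption 1.** The process is a sum $y_t=\chi_t+\xi_t$ of two orthogonal stationary processes. For an integer $q\ge1$, a constant $\kappa\ge1$, and a positive diagonal spectral density $D=\operatorname{diag}(d_i(\omega))$,
$$
\operatorname{rank}f^\chi\le q,\qquad D/\kappa\preceq f^\xi\preceq D\qquad\text{almost everywhere.}
$$
With $r_i=1+f^\chi_{ii}/d_i$, the number $b=\max_i4\log\int r_i^{1/4}$ is finite. The economy is *exact* if $\kappa=1$.

The number $b$ is a logarithmic signal-to-noise ratio. Integrated series enter in differences. A common trend observed with stationary error gives $r_i$ of order $\omega^{-2}$ near zero, so $b$ remains finite.

For $i\notin S$, let $v(i\mid S)$ be the error variance from projecting $y_{it}$ on its own lags and on current and lagged $y_S$. Define two benchmarks and the corresponding scores:
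$$
s_i^*=-\int\log(f^{-1})_{ii},\qquad s_i^\circ=\int\log d_i,
$$
$$
\ell^*(i\mid S)=\log v(i\mid S)-s_i^*,\qquad \ell^\circ(i\mid S)=\log v(i\mid S)-s_i^\circ .
$$
Both scores are set to zero for $i\in S$. The score $\ell^*$ is computed from the reduced form and needs no factor decomposition.

**Lemma 1.** *The score $\ell^*(i\mid S)$ is nonnegative and nonincreasing in $S$, and*
$$
F(B\to S)\le\sum_{i\in B}\ell^*(i\mid S).\tag{2}
$$
*In an exact economy, $\ell^\circ\ge\ell^*$, the score $\ell^\circ$ is also nonincreasing, and every nonempty $U$ satisfies*
$$
\sum_{i\in U}\ell^\circ(i\mid U\setminus i)\le q\,(b+4\log|U|).\tag{3}
$$

*Proof.* See Appendix S1.

Inequality (2) replaces a search over groups by one regression per candidate. Inequality (3) says that only a few members of any group can be poorly explained by the others.

For a tolerance $\eta\in(0,1]$, put
$$
\Lambda(\eta)=b+\log(32q/\eta),\qquad m(\eta)=\lfloor 32q\Lambda(\eta)/\eta\rfloor .
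$$
Upper bounds may be used in place of $q$ and $b$. Given a score and $m=m(\eta)$, the construction has four steps.

1. **Initialize.** Set $K=\emptyset$ and $V=\mathcal N$.
2. **Draw.** If $|V|\le m$, add $V$ to $K$ and stop. Otherwise draw a uniformly random batch $A\subset V$ of size $m$.
3. **Score.** Let $V'$ contain the members of $V\setminus A$ whose score given $A$ exceeds $\eta$.
4. **Update.** If $|V'|\le|V|/2$, add $A$ to $K$ and replace $V$ by $V'$. In either case return to step 2.

**Lemma 2.** *Suppose the score is nonnegative and satisfies (3) when $|U|=m+1$. The construction stops after at most $4N$ score evaluations in expectation, with $|K|\le m\log_2(2N)$. Every $i\notin K$ has score at most $\eta$ given some batch contained in $K$.*

*Proof.* See Appendix S1.

## IV. Theoretical Properties

**Theorem 1.** *Consider an exact economy and let $\Lambda=b+\log(32qk/\varepsilon)$.*

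*(i) There is a set $K$ with $\ell^\circ(i\mid K)\le\varepsilon/k$ for every $i$ and*
$$
|K|\le c_0\,\frac{qk}{\varepsilon}\,\Lambda^4 ,
$$
*where $c_0$ is an absolute constant. This set is a $(k,\varepsilon)$-backbone.*

*(ii) The construction with score $\ell^*$ and $\eta=\varepsilon/k$ returns a $(k,\varepsilon)$-backbone of size at most $32(qk/\varepsilon)\Lambda\log_2(2N)$.*

*Proof.* See Appendix S1.

Part (i) holds however large the panel becomes. Each new series may have its own leads and lags relative to the others, and the number of static factors may grow without bound. The number of observed variables required stays bounded.

To translate the theorem into impulse responses, let $u_t$ and $\tilde u_t$ be jointly stationary unit-variance shocks with correlation at least $\sqrt{1-\varepsilon}$. Then $\operatorname{Var}(u_t-\tilde u_t)\le2\varepsilon$. The response of variable $i$ at horizon $h$ is $\theta_{ih}=\mathbb E\,y_{i,t+h}u_t$. Parseval's identity and the Cauchy–Schwarz inequality for cross-spectra give
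$$
\sum_{h\ge0}(\theta_{ih}-\tilde\theta_{ih})^2\le2\varepsilon\sup_\omega f_{ii}(\omega).\tag{4}
$$
If both shocks are orthogonal to the past of $y_S$, the responses of any outcome, including a cumulated one, also differ by at most $\sqrt{2\varepsilon}$ standard deviations of its forecast error given that past.

**Corollary 1.** *Let $K$ be the set in Theorem 1(i), let $S\supseteq K$, and let $|B|\le k$.*

*(i) Every recursive shock of $S$ has squared correlation at least $1-\varepsilon$ with its counterpart in $S\cup B$, and (4) holds.*

*(ii) Let $\zeta_t$ be any unit-variance shock orthogonal to $\xi$ and to the past of $y$. Let $R^2(S)$ be the share of its variance explained by current and past $y_S$. Then $R^2(S)\ge R^2(S\cup B)-\varepsilon$.*

*Proof.* See Appendix S1.

The next theorem shows that the size in Theorem 1 is sharp up to logarithmic factors, and that dependence on $b$ is unavoidable.

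**Theorem 2.** *Let $q,k\ge1$ and $\varepsilon\le1/8$.*

*(i) There is an exact economy with $b=\log2$ in which every $(k,\varepsilon)$-backbone has at least $qk/(8\varepsilon)$ members.*

*(ii) For every even $J\ge4\log_2(k/\varepsilon)$, there is an exact economy with $b=\log(1+2^J)$ in which every $(k,\varepsilon)$-backbone has at least $qkb/(32\varepsilon)$ members.*

*Proof.* See Appendix S1.

Two examples mark the limits of Theorem 1. In both, all $\zeta$'s and $\xi$'s are orthogonal unit white noises.

*The group size cannot be unrestricted.* Let $x_t=\zeta_{t-1}+\xi_{0t}$ and $y_{it}=N^{-1/2}\zeta_t+\xi_{it}$. With $n$ indicators, the innovation variance of $x_t$ is $1+(1+n/N)^{-1}$. Approaching full information requires a fixed fraction of the panel.

*Idiosyncratic dependence can rule out small backbones.* Let $y_{it}=\vartheta y_{i+1,t-1}+\xi_{it}$, with indices modulo $N$ and $0<\vartheta<1$. Assumption 1 holds with no common component and $\kappa=(1+\vartheta)^2/(1-\vartheta)^2$. Every nonempty proper $S$ contains some $i$ but not $i+1$. Since $\xi_{i+1,t-1}$ is orthogonal to the past of $y_S$, equation (1) gives $F(\{i+1\}\to S)\ge\log(1+\vartheta^2)$.

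## V. Selection for an Identified Shock

The second example shows that one cannot protect every equation when $\kappa>1$. One can still protect the equation of interest.

### V.1. Recursive and proxy identification

Fix core variables $C$. For $S\supseteq C$, consider the finite-variance variables $g(L)y_t$ built from current and past $y_S$, with norm $\|g\|^2=\int gfg^*$. An identification scheme consists of a vector $w$ and a set $Z$ of excluded current values.

- *Recursive identification* of equation $j\in C$. Here $w$ is the $j$th unit vector. The set $Z$ contains the core variables ordered after $j$ and, as in YZ, all noncore variables.
- *Proxy identification* with an instrument $z_t$ orthogonal to the past of $y$. Here $w=\mathbb E\,y_tz_t$, $w_C\ne0$, and $Z=\emptyset$. Several instruments for one shock enter through any relevant linear combination.

Let $\mathcal G_S$ be the Hilbert space of such $g$ with $g_i(0)=0$ for $i\in Z$. Define $p_S\in\mathcal G_S$ by $\langle g,p_S\rangle=g(0)w$ for all $g\in\mathcal G_S$, and set
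$$
\Pi(S)=\|p_S\|^2,\qquad u_t^S=p_S(L)y_t/\sqrt{\Pi(S)} .
$$
Under recursive identification, $u^S_t$ is the Cholesky shock and $1/\Pi(S)$ is its residual variance. Under proxy identification, $u_t^S$ is the normalized projection of $z_t$ on the innovations of $S$, which is the proxy SVAR shock.

For $S\subseteq S'$, $p_S$ is the orthogonal projection of $p_{S'}$ on $\mathcal G_S$. Therefore
$$
\|p_{S'}-p_S\|^2=\Pi(S')-\Pi(S),\qquad \operatorname{corr}(u^S_t,u^{S'}_t)=\sqrt{\Pi(S)/\Pi(S')} .\tag{5}
$$
Write $\rho^2(S)=\Pi(S)/\Pi(\mathcal N)$. If the full panel is an SVAR satisfying the identifying restrictions, as YZ assume, then $\rho(S)$ is the correlation of $u_t^S$ with the true shock.

### V.2. The selection rule

The rule uses a spectral density $\hat f_U$ for each small system $U$, a diagonal spectral density $\hat D$, and values $\hat\Pi(U)$. These may be population objects or estimates. Given constants $\gamma$ and $M$, let $\eta=\varepsilon/(4k)$ and $\tau=\varepsilon/(16\gamma k)$.

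**Assumption 2.** For every $U$ with $|U|\le M$,
$$
f_U\preceq\hat f_U\preceq2f_U,\qquad 2D_U\preceq\hat D_U\preceq\gamma f_U ,
$$
and $|\log\hat\Pi(U)-\log\Pi(U)|\le\tau/4$ whenever $U\supseteq C$.

Knowledge of $D$ is not required.

**Lemma 3.** *Under Assumption 1, the numbers $\sigma^2_{i,U}=1/(f_U^{-1})_{ii}$ satisfy*
$$
D_U/\kappa\preceq\operatorname{diag}(\sigma^2_{i,U})\preceq2(q+\kappa)f_U .
$$
*Hence $\hat f=f$, $\hat\Pi=\Pi$, and $\hat D=2\kappa\operatorname{diag}(\sigma^2_{i,\mathcal N})$ satisfy Assumption 2 with $\gamma=4\kappa(q+\kappa)$ and any $M$.*

*Proof.* See Appendix S2.

For a batch $A$ and $U=A\cup i$, form $\tilde f_U$ from $\hat f_U$ by raising to one every eigenvalue of $\hat D_U^{-1/2}\hat f_U\hat D_U^{-1/2}$ that is below one. Let $\tilde v(i\mid A)$ be the variance $v(i\mid A)$ computed under $\tilde f_U$, and put $\hat\ell(i\mid A)=\log\tilde v(i\mid A)-\int\log\hat d_i$. The rule has two stages.

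1. **Construct.** Obtain $K$ from Section III with score $\hat\ell$ and tolerance $\eta$. Set $S=C\cup K$.
2. **Select.** While some $i$ has $\log\hat\Pi(S\cup i)-\log\hat\Pi(S)>\tau$, add one such $i$ to $S$.

The set $K$ does not depend on the core or on the identification. Its role is the following.

**Proposition 1.** *Under Assumptions 1 and 2 with $M>m(\eta)$, let $S\supseteq C\cup K$ and $|S\cup B|\le M$. Then*
$$
1-\operatorname{corr}^2(u^S_t,u^{S\cup B}_t)\le4\gamma\sum_{i\in B}\big[1-\operatorname{corr}^2(u^S_t,u^{S\cup i}_t)\big]+2|B|\eta .
$$

*Proof.* See Appendix S2.

Applied work often checks robustness by adding one variable at a time. Once $K$ is in the system, these checks also control what variables can do jointly.

**Theorem 3.** *Let Assumptions 1 and 2 hold with $M\ge M_0+k$, where*
$$
M_0=|C|+\frac{32k}{\varepsilon}\Big[4q\,\Lambda(\eta)\log_2(2N)+\gamma\log\frac1{\rho^2(C)}\Big].
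$$
*The rule evaluates at most $(M+4)N$ systems of size at most $M$ in expectation. It returns $S$ with $|S|\le M_0$ and*
$$
\operatorname{corr}^2(u_t^S,u_t^{S\cup B})\ge1-\varepsilon\qquad\text{for every }B\text{ with }|B|\le k .
$$
*Consequently (4) holds for every such $B$, and*
$$
\rho^2(S)\ge(1-\varepsilon)\max_{|B|\le k}\rho^2(C\cup B).
$$

*Proof.* See Appendix S2.

No equation is assumed to be sparse. If the equation of interest does involve at most $k$ noncore variables, the selected shock has squared correlation at least $1-\varepsilon$ with the true one. Collinearity from the common shocks enters only through the logarithm $b$.

### V.3. Sampling error

**Corollary 2.** *Let Assumption 1 hold and let $(y_t,z_t)$ be zero-mean, stationary, and Gaussian. Suppose all covariances at lag $h$ are at most $\vartheta^{|h|}$ in absolute value, with $0<\vartheta<1$. Suppose $f\succeq cI$ for some $c\in(0,1]$ and, in the proxy case, $\Pi(C)\ge c$. Take $\gamma=8\kappa(q+\kappa)$ and $M\ge M_0+k$. There is a constant $c_\vartheta$ such that, if $T\ge3$ and*
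$$
T\ge c_\vartheta\Big(\frac{M}{c\tau}\Big)^2(\log T)^2\log(NT),
$$
*inputs computed from $T$ observations satisfy Assumption 2 with probability at least $1-1/T$. On that event Theorem 3 applies.*

*Proof.* See Appendix S2.

The panel may thus be much wider than it is long. Unlike the population results, this corollary excludes cointegration, and its sample size depends polynomially on $1/c$.

### V.4. Comparison with residual screening

The population version of the YZ procedure replaces posterior modes by projections and sample moments by expectations.

**Proposition 2.** *For $\nu\in(0,1)$ and $N\ge4$, there is an exact economy with $q=3$, $b\le\log(6N\nu^{-8})$, and one recursively identified core variable such that:*

*(i) $\rho^2(C)\le2\nu^2$, while $\rho^2(C\cup B)\ge1-3\nu^2$ for a pair $B$.*

*(ii) At every penalty, the YZ procedure returns either $C$ or at least $N-2$ variables.*

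*(iii) Forward selection by largest gain admits $N-3$ other variables before either member of $B$.*

*For fixed $\nu$ and $\varepsilon$, the rule of Section V.2 with $k=2$ attains $\rho^2\ge(1-\varepsilon)(1-3\nu^2)$ with $O(\log^2N)$ variables.*

*Proof.* See Appendix S2.

In the example, the relevant information is the spread between two nearly collinear series. No validation criterion can repair the failure, because no small and accurate system is among those constructed.

## VI. Conclusion

The number of observed variables an SVAR needs, if it is to withstand a limited number of additions, is governed by the number of aggregate shocks. In exact factor economies, about $qk/\varepsilon$ series protect every equation against any $k$ omitted series, and that many can be necessary. In approximate factor economies, a tractable rule gives the same protection to an identified shock. The exact power of the logarithm in Theorem 1(i), and error bands that account for selection, remain open.

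## Appendix S1. Proofs for the Backbone

*Filters.* A filter is a function on the unit disk with real Taylor coefficients that belongs to the Smirnov class, that is, a bounded analytic function divided by a bounded outer function. We identify it with its boundary values at $e^{-i\omega}$. Row and matrix filters are defined entrywise. They are *supported on* $S$ if their other columns vanish. All weights satisfy $W(-\omega)=\overline{W(\omega)}$, and pointwise statements hold almost everywhere. We use two classical results and two consequences.

**(F1)** Filters form an algebra containing the reciprocals of outer functions. A filter with boundary values in $L^2$ or $L^\infty$ belongs to $H^2$ or $H^\infty$ (Duren, 1970, Chapter 2).

**(F2)** An integrable positive definite $W$ with integrable $\log\det W$ factors as $W=\Phi\Phi^*$, where $\Phi\in H^2$, $\det\Phi$ is outer, and $2\log|\det\Phi(0)|=\int\log\det W$. For a spectral density, $\Phi$ gives the Wold representation (Wiener and Masani, 1957).

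**(F3)** Suppose $W\succeq cI$ for some $c>0$ and $\log\det W$ is integrable. Applying (F2) to the transpose of $W^{-1}$ gives a bounded *whitening filter* $\alpha$ such that $\alpha^{-1}$ is a filter and
$$
\alpha W\alpha^*=I,\qquad -2\log\det\alpha(0)=\int\log\det W .
$$
After multiplication on the left by an orthogonal matrix, $\alpha(0)$ is symmetric positive definite. If $W\succeq I$, then $\alpha$ is a contraction.

**(F4)** The closed span of current and past $y_S$ consists of the variables $g(L)y_t$, where $g$ is a row filter supported on $S$ and $\int gfg^*<\infty$. Indeed, by (F1) and (F2), $g\mapsto g\Phi$ maps these filters isometrically onto $H^2$.

**Proof of Lemma 1.** For $i\in U$, we have $(f_U^{-1})_{ii}\le(f^{-1})_{ii}$, so
$$
h(U)-h(U\setminus i)=-\int\log(f_U^{-1})_{ii}\ge s_i^* .
$$
Take $B$ disjoint from $S$ and put $U=S\cup B$. Let $\Omega$ be the error covariance of $y_{B,t}$ given $y_{S,t}$ and the past of $y_U$. It is a Schur complement of $\Sigma_U$. Thus
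$$
F(B\to S)+\sum_{i\in B}s_i^*\le F(B\to S)+h(U)-h(S)=\log\det\Omega\le\sum_{i\in B}\log v(i\mid S),\tag{S1}
$$
where the last step uses Hadamard's inequality and $\Omega_{ii}\le v(i\mid S)$. This proves (2), and $B=\{i\}$ gives nonnegativity. Monotonicity follows from that of $v$. If $\kappa=1$, then $f\succeq D$ and $s_i^*\ge s_i^\circ$.

Since $v(i\mid U\setminus i)=1/(\Sigma_U^{-1})_{ii}$, Hadamard's inequality for $\Sigma_U^{-1}$ gives $\sum_{i\in U}\log v(i\mid U\setminus i)\le h(U)$. With $X=D^{-1/2}f^\chi D^{-1/2}$, the left side of (3) is therefore at most
$$
\int\log\det(I+X_U)\le q\int\log\sum_{i\in U}r_i\le4q\log\int\sum_{i\in U}r_i^{1/4}\le q(b+4\log|U|).\tag{S2}
$$
Here we used $\operatorname{rank}X_U\le q$ and Jensen's inequality. ∎

**Proof of Lemma 2.** Concavity gives $\log x\le\log(32q/\eta)+x\eta/(32q)$. Since $m+1\ge32q\Lambda(\eta)/\eta$,
$$
\frac{q\,(b+4\log(m+1))}{m+1}\le\frac\eta4 .\tag{S3}
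$$
Draw $A$ as in step 2 and then $i$ uniformly from $V\setminus A$. Given $U=A\cup i$, the index $i$ is uniform on $U$. Its expected score is therefore at most $\eta/4$. Markov's inequality gives $\mathbb E|V'|\le|V|/4$, and then $\mathbb P(|V'|\le|V|/2)\ge1/2$.

Each accepted batch at least halves $|V|$. There are thus at most $\log_2(2N)$ additions to $K$, and the expected number of evaluations is at most $2(N+N/2+\cdots)=4N$. A variable leaves $V$ only by entering $K$ or by scoring at most $\eta$ given an accepted batch. ∎

**Proof of Theorem 1.** Part (ii), and the backbone property in part (i), follow from Lemmas 1 and 2. It remains to construct the set in part (i).

Put $\eta=\varepsilon/k$. For a large absolute constant $c_1\ge1$, let
$$
n=\lceil c_1\Lambda\rceil,\qquad\eta_1=\eta/(110n),\qquad m_1=m(\eta_1)=O(qn^2/\eta).
$$
Absorb the outer factor of $d_i$ into the $i$th coordinate of every filter. We may then take $f=I+X$, with $\operatorname{rank}X\le q$, $X_{ii}=r_i-1$, and $s_i^\circ=0$.

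For row or matrix filters $g$ and $\beta$ with $N$ columns, define
$$
\mathcal E(g,\beta)=(g-\beta)X(g-\beta)^*+\beta\beta^* .
$$
This is the error spectrum when $\beta(L)y_t$ estimates $g(L)\chi_t$. It is a nonnegative quadratic form in the pair $(g,\beta)$. Let $\iota_i$ be the $i$th unit row. For $i\notin S$, (F4) gives
$$
e^{\ell^\circ(i\mid S)}=\min\Big\{\int\big[|\alpha|^2+\mathcal E(\alpha\iota_i,\beta)\big]:\ \alpha(0)=1,\ \beta\text{ supported on }S\Big\}.\tag{S4}
$$
The minimizing residual is a combination of current innovations, so its spectrum is constant. After rescaling,
$$
|\alpha|^2+\mathcal E(\alpha\iota_i,\beta)=1,\qquad\alpha(0)=e^{-\ell^\circ(i\mid S)/2}.\tag{S5}
$$

*Step 1: a lottery that explains every series on average.* Draw $i_0,\dots,i_{m_1}$ independently from any distribution on $\mathcal N$. A repeated index has score zero given the other draws. Exchangeability, (3), and (S3) give
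$$
\mathbb E\,\ell^\circ(i_0\mid\{i_1,\dots,i_{m_1}\})\le\eta_1 .
$$
By the minimax theorem for finite games, there is a random nonempty set $A$ with $|A|\le m_1$ such that $\mathbb E\,\ell^\circ(i\mid A)\le\eta_1$ for every $i$.

Call $i$ *heavy* if $\mathbb P(i\in A)>1/8$, and *light* otherwise. There are at most $8m_1$ heavy indices.

*Step 2: estimators with a common target.* Fix a light $i$. Let $(\alpha^A,\beta^A)$ be the pair in (S5) when $i\notin A$, and $(0,0)$ otherwise. Define
$$
a=\mathbb E\big[\mathbf 1_{i\notin A}\,(2-2\operatorname{Re}\alpha^A)\big]\ge0 .
$$
The mean value property and (S5) give $\int a\le\eta_1$. Since $|1-\alpha|^2+(1-|\alpha|^2)=2-2\operatorname{Re}\alpha$, we have pointwise
$$
\mu:=\mathbb E|1-\alpha^A|^2\le\min\{\tfrac18+a,\,4\},\qquad\mathbb E\,\mathcal E(\alpha^A\iota_i,\beta^A)\le\min\{a,1\}.
$$

Let $\bar A=(A_1,\dots,A_n)$ consist of independent copies of $A$. We also write $\bar A$ for their union. Define $\beta_i^{\bar A}$, supported on $\bar A$, by the telescoping identity
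$$
(\iota_i,\beta_i^{\bar A})=\sum_{j=1}^n\prod_{l<j}(1-\alpha^{A_l})\,(\alpha^{A_j}\iota_i,\beta^{A_j})+\prod_{l\le n}(1-\alpha^{A_l})\,(\iota_i,0).
$$
Put $W_i=\mathbb E\,\mathcal E(\iota_i,\beta_i^{\bar A})$. Independence and Minkowski's inequality, at each frequency, give
$$
\sqrt{W_i}\le\sum_{j=1}^n\mu^{(j-1)/2}\sqrt{\min\{a,1\}}+\mu^{n/2}\sqrt{r_i}.
$$
Where $a\le1/8$, it follows that $W_i\le8a+2\cdot4^{-n}r_i$. The remaining frequencies have measure at most $8\eta_1$, and there $W_i\le4^{n+1}r_i$. With $\bar n=2n+1$,
$$
1+\bar n(\eta_1+W_i)\le(1+\bar n\eta_1+8\bar na)\,(1+2\bar n4^{-n}r_i)\,(2\cdot16^n)^{\mathbf 1\{a>1/8\}} .
$$
Take logarithms and use $\log(1+x)\le\min\{x,4x^{1/4}\}$. This yields
$$
\int\log\big(1+\bar n(\eta_1+W_i)\big)\le55n\eta_1+4\,(2\bar n4^{-n}e^b)^{1/4}.\tag{S6}
$$

*Step 3: one matrix target for all series.* Consider rows $x=(g,(\beta^{\bar A})_{\bar A})$ with one block $\beta^{\bar A}$, supported on $\bar A$, for each value of $\bar A$ of positive probability. Define the matrix weight $\mathcal W$ by
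$$
x\mathcal Wx^*=\eta_1gg^*+\mathbb E\,\mathcal E(g,\beta^{\bar A}).
$$
It lies between a positive constant times $I$ and a constant times $(\sum_ir_i)I$. By (F3) it has a whitening filter $\Theta$. Partition its columns as $\Theta=(G,(Q^{\bar A})_{\bar A})$. From $\Theta\mathcal W\Theta^*=I$,
$$
\mathbb E\,\mathcal E(G,Q^{\bar A})\preceq I .\tag{S7}
$$
For light $i$, the row $\psi_i=(\iota_i,(\beta_i^{\bar A})_{\bar A})\Theta^{-1}$ is a filter, and
$$
\psi_iG=\iota_i,\qquad\psi_i\psi_i^*=\eta_1+W_i .\tag{S8}
$$
It therefore suffices to estimate the single target $G$.

*Step 4: rounding.* Let $\Delta_0=q\,(b+\log3+4\log(nm_1))$. For $j=0,\dots,n$, we construct a union $K_j$ of $j$ realizations of $\bar A$, a filter $Q_j$ supported on $K_j$, and a contractive whitening filter $\alpha_j$ such that
$$
\mathcal E(\alpha_jG,Q_j)\preceq(2j+1)I,\qquad-2\log\det\alpha_j(0)\le2^{-j}\Delta_0 .\tag{S9}
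$$

For $j=0$, take $Q_0=0$ and let $\alpha_0$ whiten $I+GXG^*$. The first bound is immediate. For the second, put $R_{\bar A}=\sum_{i\in\bar A}r_i\ge1$. Splitting $G=(G-Q^{\bar A})+Q^{\bar A}$ gives $GXG^*\preceq2R_{\bar A}\,\mathcal E(G,Q^{\bar A})$. Divide by $R_{\bar A}$, take expectations, and use (S7):
$$
\|GXG^*\|\le2/\mathbb E R_{\bar A}^{-1}\le2\exp(\mathbb E\log R_{\bar A}).
$$
This matrix has rank at most $q$. As in (S2), $\int\log\det(I+GXG^*)\le\Delta_0$.

Given stage $j$, let $Y^{\bar A}=(I-\alpha_j)\,\mathcal E(G,Q^{\bar A})\,(I-\alpha_j)^*$. By (S7), $\alpha_j\alpha_j^*\preceq I$, and $1-x\le-\log x$,
$$
\mathbb E\int\operatorname{tr}Y^{\bar A}\le\int\operatorname{tr}(I-\alpha_j)(I-\alpha_j)^*\le2\operatorname{tr}(I-\alpha_j(0))\le2^{-j}\Delta_0 .
$$
Fix a realization with $\int\operatorname{tr}Y^{\bar A}\le2^{-j}\Delta_0$. Set $K_{j+1}=K_j\cup\bar A$ and $Q'=Q_j+(I-\alpha_j)Q^{\bar A}$. Then
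$$
(G,Q')=(\alpha_jG,Q_j)+(I-\alpha_j)(G,Q^{\bar A}).
$$
Any two pairs satisfy $\mathcal E(P+P')\preceq(1+s)\mathcal E(P)+(1+1/s)\mathcal E(P')$ for $s>0$. With $s=2/(2j+1)$,
$$
\mathcal E(G,Q')\preceq(2j+3)\,(I+Y^{\bar A}/2).
$$
Let $\alpha_{j+1}$ whiten $I+Y^{\bar A}/2$, and put $Q_{j+1}=\alpha_{j+1}Q'$. Since $\log\det(I+Y/2)\le\operatorname{tr}Y/2$, both bounds in (S9) hold at stage $j+1$.

*Step 5: conclusion.* Let $K$ consist of $K_n$ and the heavy indices. Then $|K|\le(n^2+8)m_1=O(qn^4/\eta)$.

Fix $i\notin K$ and put $\varphi=\det\alpha_n$. Both $\varphi$ and $\operatorname{adj}\alpha_n$ are contractive filters. Let $\beta=\psi_i(\operatorname{adj}\alpha_n)Q_n$, which is supported on $K$. By (S8),
$$
(\varphi\iota_i,\beta)=\psi_i(\operatorname{adj}\alpha_n)(\alpha_nG,Q_n).
$$
Hence (S8) and (S9) give
$$
|\varphi|^2+\mathcal E(\varphi\iota_i,\beta)\le1+\bar n(\eta_1+W_i).
$$
Multiply the pair by the scalar whitening filter of the right side, and normalize the coefficient of $\iota_i$ to equal one at zero. Then (S4), (S6), and (S9) give
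$$
\ell^\circ(i\mid K)\le55n\eta_1+4\,(2\bar n4^{-n}e^b)^{1/4}+2^{-n}\Delta_0 .
$$
The first term equals $\eta/2$. We have $qe^b\le\eta e^\Lambda$ and $\Delta_0=O(qn)$, so the other two are $O(n2^{-n/2}e^\Lambda\eta)$, with a constant independent of $c_1$. Their sum is at most $\eta/2$ when $c_1$ is large enough. ∎

**Proof of Corollary 1.** Part (i) follows from (1). For part (ii), take $B$ disjoint from $S$, and let $U$ and $\Omega$ be as in (S1). Let $R_1^2$ be the share of $\operatorname{Var}\zeta_t$ explained by $y_{S,t}$ and the past of $y_U$.

With $w=\mathbb E\,y_{S,t}\zeta_t$, we have $R^2(S)=w'\Sigma_S^{-1}w$ and $R_1^2=w'[(\Sigma_U)_{SS}]^{-1}w$. The eigenvalues of $(\Sigma_U)_{SS}$ relative to $\Sigma_S$ are at most one, and their product is at least $e^{-\varepsilon}$. Each is therefore at least $e^{-\varepsilon}$, and $R_1^2-R^2(S)\le\varepsilon R_1^2$.

Let $\Omega'$ be the analogue of $\Omega$ with $\zeta_t$ added to the regressors. The current Wold innovations of $\xi_B$ are orthogonal to these regressors and to the rest of $y_{B,t}$. Thus $\Omega'\succeq\operatorname{diag}(e^{s_i^\circ})$, and (S1) gives $\det\Omega'\ge e^{-\varepsilon}\det\Omega$. Computing the determinant of the joint error covariance of $(\zeta_t,y_{B,t})$ in two ways gives
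$$
(1-R^2(U))\det\Omega=(1-R_1^2)\det\Omega' .
$$
Hence $R^2(U)-R_1^2\le\varepsilon(1-R_1^2)$. Add the two bounds. ∎

**Proof of Theorem 2.** Each economy consists of $q$ orthogonal copies of a one-shock sector. All $\zeta$'s and $\xi$'s are orthogonal unit white noises. Each sector has one designated series. Given a backbone $K$, let $S$ consist of $K$ and the designated series. We argue within one sector.

(i) Partition the frequencies into $n=\lfloor k/(4\varepsilon)\rfloor$ symmetric sets $E_j$ of equal measure. Let $\zeta^{(j)}$ be the component of $\zeta$ on $E_j$. The designated series is $x_t=\zeta_t+\xi_{0t}$, and the others are $y_{jt}=\zeta^{(j)}_{t+\bar h}+\xi_{jt}$. Then $b=\log2$.

Suppose the system contains the bands in $\mathcal I$. As the lead $\bar h$ grows, the innovation variance of $x_t$ converges to its error variance given its own past and the entire path of these indicators. The logarithm of that limit is
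$$
\int\log\Big(2-\tfrac12\sum_{j\in\mathcal I}\mathbf 1_{E_j}\Big).
$$
Adding $k$ bands lowers it by $(k/n)\log(4/3)>\varepsilon$. There are finitely many sets $\mathcal I$, so one finite $\bar h$ makes every such reduction exceed $\varepsilon$. By (1), $S$ omits fewer than $k$ bands. Hence $K$ contains at least $n-k+1\ge k/(8\varepsilon)$ series from the sector.

(ii) For $j=0,\dots,J$, the sector has at least $k+Jk/(16\varepsilon)$ series of the form $2^{j/2}\zeta_{t-j}+\xi_t$, each with its own noise. More precise indicators thus arrive later. The designated series has level $J$. Suppose $S$ contains $n_j$ series of level $j$ and $n$ in total. We show that $n\ge Jk/(16\varepsilon)$. We may assume that at least $k$ series are omitted at every level, since otherwise the claim holds.

Let $\pi_j=1+\sum_{l\le j}n_l2^l$ and $\pi_{-1}=1$. The level-$l$ innovations contribute $\log(\pi_l/\pi_{l-1})$ to $h(S)$. The past of $k$ additional level-$j$ series raises both terms of this ratio by $k2^j$ for each $l>j$. The sum telescopes to
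$$
F(B\to S)=\log(1+k2^j/\pi_j)-\log(1+k2^j/\pi_J).
$$
If $\pi_j\le\pi_J/2$, then $x=k2^j/\pi_j$ satisfies $(1+x)/(1+x/2)\le e^\varepsilon$, which forces $x\le4\varepsilon$.

If $\pi_{J/2-1}\le\pi_J/2$, we obtain
$$
\frac J2\cdot\frac k{4\varepsilon}\le\sum_{j<J/2}2^{-j}\pi_j\le2+2\sum_{l<J/2}n_l\le2n .
$$
Otherwise $n2^{J/2-1}\ge\pi_{J/2-1}>2^{J-1}$, so $n>2^{J/2}\ge Jk/(16\varepsilon)$. In both cases $K$ contains at least $n-1\ge Jk/(32\varepsilon)$ series from the sector. Finally, $J\ge b$. ∎

## Appendix S2. Proofs for the Selection Rule

**Proof of Lemma 3.** Let $G=D_U^{1/2}f_U^{-1}D_U^{1/2}$. Since $f_U\succeq D_U/\kappa$, we have $G\preceq\kappa I$, which gives the first inequality.

Let $P$ be the orthogonal projection on the range of $X_U=D_U^{-1/2}f_U^\chi D_U^{-1/2}$. Then $G\succeq(I+X_U)^{-1}\succeq I-P$. The set $\mathcal J=\{i:P_{ii}>1/2\}$ has at most $2q$ members, and $G_{ii}\ge1/2$ outside it.

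Rescale $G$ to have unit diagonal. Its block on $\mathcal J$ has norm at most $2q$, and its complementary block has norm at most $2\kappa$. The norm of a positive semidefinite matrix is at most the sum of the norms of its two diagonal blocks. Hence $f_U^{-1}\preceq2(q+\kappa)\operatorname{diag}((f_U^{-1})_{ii})$. Inverting gives the second inequality. ∎

**Proof of Proposition 1.** By Assumptions 1 and 2, $\hat f_U\preceq\hat D_U+2f_U^\chi$. Eigenvalue monotonicity and $\hat D\succeq2D$ give
$$
\log\det\tilde f_U-\log\det\hat D_U\le\log\det(I+X_U).
$$
Moreover $\tilde f_U\succeq\hat D_U$, $\tilde f_U\succeq f_U$, and $\tilde f_U$ depends only on $U$. The proof of Lemma 1 therefore shows that $\hat\ell$ is nonnegative and satisfies (3). Lemma 2 applies.

Take $B$ disjoint from $S$. Each $i\in B$ has a batch $A_i\subseteq K$ with $\hat\ell(i\mid A_i)\le\eta$. Let $e^{(i)}$ be the residual filter defining $\tilde v(i\mid A_i)$, scaled to unit variance under $\tilde f_{A_i\cup i}$. It is supported on $A_i\cup i$ and has spectrum identically one under that density. Let $\delta_i$ be the outer factor of $\hat d_i$ with $\delta_i(0)>0$, and put $\alpha_i=\delta_ie^{(i)}_i$. The two lower bounds on $\tilde f$ give
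$$
e^{(i)}fe^{(i)*}\le1,\qquad|\alpha_i|\le1,\qquad\alpha_i(0)=e^{-\hat\ell(i\mid A_i)/2}\ge e^{-\eta/2}.
$$

Write $p=p_{S\cup B}$, $\Pi'=\Pi(S\cup B)$, $\Delta=\Pi'-\Pi(S)$, and $\Delta_i=\Pi(S\cup i)-\Pi(S)$. Define
$$
\varphi=\prod_{i\in B}\alpha_i,\qquad g^{(i)}=p_i\delta_i\Big(\prod_{j\in B\setminus i}\alpha_j\Big)e^{(i)} .
$$
The filter $p-p_S$ has coordinates $p_i$ on $B$. By Assumption 2 and (5),
$$
\sum_{i\in B}\|g^{(i)}\|^2\le\sum_{i\in B}\int|p_i|^2\hat d_i\le\gamma\|p-p_S\|^2=\gamma\Delta .
$$
Under recursive identification $p_i(0)=0$, so $g^{(i)}(0)=0$. Under either scheme, therefore, $g^{(i)}\in\mathcal G_{S\cup i}$. Its $i$th coordinate is $\varphi p_i$. By (F4), $\varphi p-\sum_ig^{(i)}\in\mathcal G_S$.

The functional $g\mapsto g(0)w-\langle g,p_S\rangle$ vanishes on $\mathcal G_S$ and equals $\langle g,p_{S\cup i}-p_S\rangle$ on $\mathcal G_{S\cup i}$. Apply it to $\varphi p$ and use $p(0)w=\Pi'$:
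$$
\varphi(0)\Pi'-\langle\varphi p,p_S\rangle\le\sum_i\|g^{(i)}\|\sqrt{\Delta_i}\le\Big(\gamma\Delta\sum_i\Delta_i\Big)^{1/2}\le\frac\Delta4+\gamma\sum_i\Delta_i .
$$
Since $|\varphi|\le1$, we have $\langle\varphi p,p_S\rangle\le\sqrt{\Pi'\,\Pi(S)}\le\Pi'-\Delta/2$. Also $\varphi(0)\ge1-|B|\eta/2$. Thus
$$
\Delta\le4\gamma\sum_i\Delta_i+2|B|\eta\,\Pi' .
$$
Divide by $\Pi'$, and use $\Pi'\ge\Pi(S\cup i)$ and (5). ∎

**Proof of Theorem 3.** Lemma 2 gives $|K|\le(128qk/\varepsilon)\Lambda(\eta)\log_2(2N)$. While $|S|\le M_0$, Assumption 2 covers every system evaluated. Each admission in the second stage then raises $\log\Pi(S)$ by more than $\tau/2$. The total increase is at most $\log(1/\rho^2(C))$. By induction, $|S|\le M_0$ throughout, and the second stage evaluates at most $MN$ systems.

At termination, every $i$ satisfies
$$
1-\Pi(S)/\Pi(S\cup i)\le\log\Pi(S\cup i)-\log\Pi(S)\le2\tau .
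$$
Proposition 1 gives $1-\Pi(S)/\Pi(S\cup B)\le8\gamma k\tau+2k\eta=\varepsilon$. The last claim follows from $\Pi(S\cup B)\ge\Pi(C\cup B)$. ∎

**Proof of Corollary 2.** Let $\bar f$ be the Fourier sum of the unbiased sample autocovariances through lag $\bar h=\lceil\log T/\log(1/\vartheta)\rceil$. Let $\hat w$ be the sample analogue of $w$ in the proxy case, and $w$ otherwise.

For $c_\vartheta$ large, $\bar h\le T/2$. Each sample covariance is a quadratic form in a Gaussian vector whose covariance matrix has norm bounded in terms of $\vartheta$. By the Hanson–Wright inequality (Rudelson and Vershynin, 2013), its error exceeds $x$ with probability at most $2\exp(-c'_\vartheta T\min\{x,x^2\})$. The omitted lags contribute $O(1/T)$. A union bound shows that, with probability at least $1-1/T$, all entries of $\bar f(\omega)-f(\omega)$ and $\hat w-w$ are bounded in modulus by
$$
\delta=c''_\vartheta\log T\sqrt{\log(NT)/T}.
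$$
The condition on $T$ ensures that $\lambda:=M\delta/c\le\tau/24$. Work on this event and let $|U|\le M$.

*Spectra.* Put $\hat f_U=\bar f_U+M\delta I$. Then $f_U\preceq\hat f_U\preceq(1+2\lambda)f_U$.

*Precision.* Compute $\hat\Pi(U)$ from $(\hat f_U,\hat w)$. We have $\sqrt{\Pi(U)}=\sup_{g\in\mathcal G_U}g(0)w/\|g\|$, $|g(0)|\le\|g\|/\sqrt c$, and, in the proxy case, $\Pi(U)\ge c$. Replacing $w$ by $\hat w$ therefore changes $\sqrt{\Pi(U)}$ by a factor in $[1-\lambda,1+\lambda]$. Replacing $f_U$ by $\hat f_U$ changes $\log\Pi(U)$ by at most $2\lambda$. The total error in $\log\Pi(U)$ is at most $6\lambda\le\tau/4$.

*Scales.* Let $\hat\sigma_i^2(\omega)$ be the value of the semidefinite program
$$
\max\Big\{s:\ G\succeq s\,\iota_i'\iota_i,\quad G=G^*,\quad\max_{j,l}|G_{jl}-\bar f_{jl}(\omega)|\le\delta\Big\}.
$$
The choice $G=f$ gives $\hat\sigma_i^2\ge\sigma^2_{i,\mathcal N}\ge d_i/\kappa$. Any feasible $G$ satisfies $G_U\preceq f_U+2M\delta I\preceq2f_U$, so $\hat\sigma_i^2\le2\sigma^2_{i,U}$ for $i\in U$. By Lemma 3, $\hat D=2\kappa\operatorname{diag}(\hat\sigma_i^2)$ satisfies $2D_U\preceq\hat D_U\preceq8\kappa(q+\kappa)f_U$. ∎

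**Proof of Proposition 2.** Let $R=2\sqrt N\nu^{-4}$. With orthogonal unit white noises, define the core variable $x_t$ and the candidates by
$$
\begin{aligned}
x_t&=\nu^{-1}\zeta_{1,t-1}+\nu\zeta_{3,t-1}+\xi_{0t},\\
y_{1t}&=R\zeta_{2t}+\nu^{-2}\zeta_{1t}+\xi_{1t},\qquad y_{2t}=R\zeta_{2t}+\xi_{2t},\\
y_{jt}&=N^{-1/2}\zeta_{3t}+\xi_{jt},\qquad j=3,\dots,N-1 .
\end{aligned}
$$
Call the last $N-3$ series decoys. The bound on $b$ follows from $1+R^2+\nu^{-4}\le6N\nu^{-8}$.

(i) The innovation variance of $x_t$ is $\sigma^2=1+\nu^{-2}+\nu^2$ in the core system and at least one in every system. Using the lagged spread $y_1-y_2$ reduces it to at most $1+3\nu^2$. Both claims follow from (5).

(ii) The first disturbance screened is $x_t/\sigma$. Its covariance with each standardized decoy at lag one is $\lambda_0=\nu/(\sigma\sqrt{N+1})$. Its covariance with standardized $y_{1,t-1}$ is below $\nu/(2\sigma\sqrt N)<\lambda_0$. All other covariances vanish.

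At a penalty of at least $\lambda_0$, the Lasso solution is zero and the procedure stops. Consider a smaller penalty. The lag-one decoys are orthogonal to all other regressors, so their coefficients solve a separate problem. That problem is strictly convex and symmetric, and zero is not its solution. All decoys therefore receive the same nonzero coefficient and are admitted.

(iii) With $n$ decoys included, another lowers the innovation variance by
$$
\nu^2\Big[\frac1{1+n/N}-\frac1{1+(n+1)/N}\Big]>\frac{\nu^2}{4N}.
$$
Adding $y_1$ alone lowers it by less than $\nu^{-6}/R^2=\nu^2/(4N)$, and adding $y_2$ alone has no effect.

The final claim follows from Theorem 3, Lemma 3, and $\rho^2(C)\ge\sigma^{-2}$. ∎
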